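\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,enumerate}

\newcommand{\angled}[1]{\langle#1\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Cocompactly cubulated Artin groups: a short proof]{A short proof of the classification of cocompactly cubulated 2-dimensional Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Huang, Jankiewicz and Przytycki determined which 2-dimensional and which three-generator Artin groups are virtually cocompactly cubulated. We reprove both results by counting halfspaces, without using flats, convex cores or rank rigidity.
\end{abstract}

\maketitle

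\section{Introduction}

A group is \emph{cocompactly cubulated} if it has a proper cocompact action by cubical automorphisms on a CAT(0) cube complex. It is \emph{virtually cocompactly cubulated} if one of its finite index subgroups has such an action.

Let $\Gamma$ be a finite simplicial graph in which each edge $(a,b)$ carries an integer label $m_{ab}\geq 2$. The \emph{Artin group} $A$ with \emph{defining graph} $\Gamma$ is generated by the vertices of $\Gamma$, with one relation $aba\cdots=bab\cdots$ for each edge, both sides having length $m_{ab}$. Making the generators involutions gives the Coxeter group $W$. We call $A$ \emph{$2$-dimensional} if no three vertices generate a finite subgroup of $W$. An edge is a \emph{leaf} if it has an endpoint of valence one, and is \emph{interior} otherwise.

The purpose of this article is to give a short proof of two theorems of Huang, Jankiewicz and Przytycki \cite{HJP}.

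\begin{thm}\label{thm:main}
For a $2$-dimensional Artin group $A$, these three conditions are equivalent:
\begin{enumerate}[(i)]
\item $A$ is cocompactly cubulated;
\item $A$ is virtually cocompactly cubulated;
\item in every component of $\Gamma$ with at least two edges, the interior edges have label $2$ and the leaves have even labels.
\end{enumerate}
The implication (iii)$\Rightarrow$(i) holds for all Artin groups.
\end{thm}

\begin{thm}\label{thm:3gen}
For an Artin group $A$ with three generators, conditions (i) and (ii) are equivalent. They hold exactly when $\Gamma$ satisfies (iii) or two of its edges have label $2$.
\end{thm}

\subsection{Remarks}
The difficult implication is (ii)$\Rightarrow$(iii). Besides basic properties of halfspaces, our proof of it quotes only Haglund's theorem on axes (Theorem~\ref{thm:haglund}) and three classical facts about Artin groups (Theorem~\ref{thm:artin}). All four are also used in \cite{HJP}.

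We have nothing to add to (iii)$\Rightarrow$(i). We include it for completeness, using the complexes of \cite{HJP}.

\subsection{Some historical background}
The proof in \cite{HJP} rests on the existence of convex cocompact cores for top rank products of hyperbolic groups. It involves asymptotic rank, the Flat Torus Theorem, convex hulls of flats, gates and parallel sets, convexity of special subgroups, and an argument with surfaces. For Theorem~\ref{thm:3gen} it also needs rank rigidity. Independently, Haettel \cite{Hae} classified the virtually cocompactly cubulated Artin groups in a larger class, which includes those of type FC. He cubulates centralisers and compares angles between axes, using the cubical flat torus theorem of Wise and Woodhouse \cite{WW}. None of these tools is needed here.

We keep the plan of \cite{HJP}, which is to play two adjacent edges of $\Gamma$ against each other, starting from a homomorphism to $\Z$ that is nonzero on the centre of one of the edge groups. Our homomorphism is a transfer character; see \cite{Cor} and Caprace's appendix to \cite{CFI}. The use of medians together with centralisers goes back to \cite{Hae}, and was developed by Genevois \cite{Gen1,Gen2} and by Fioravanti, Levcovitz and Sageev \cite{FLS}. In particular, Lemma~\ref{lem:shift} is an elementary relative of their results on minimising sets and on centralisers of convex cocompact elements. Our contribution is to observe that this lemma, applied to one explicit sequence of medians, can replace the construction of cores.

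\subsection{Proof outline for (ii)$\Rightarrow$(iii) in Theorem~\ref{thm:main}}
Let $(a,b)$ be an edge violating (iii), and let $z=(ab)^{m_{ab}}$, which commutes with $a$ and $b$. Count with signs the halfspaces skewered by $z$ that separate a vertex $x$ from $gx$. This is a homomorphism on $\angled{a,b}$. It is positive on $z$, hence on a generator, say $b$. Consequently the medians of the triples $(x,b^nx,z^jx)$ contain an infinite set $Y$.

Any element commuting with $b$ or with $z$ has a power that moves the points of $Y$ a bounded distance. By cocompactness, finitely many such powers have an infinite common centraliser. But if $b$ has a second neighbour $c$, then suitable powers of $a$, $b$, $z$ and $(bc)^{m_{bc}}$ have trivial centraliser, because $A$ is torsion-free and contains no $\Z^3$.

\subsection{Organization}
Section~\ref{sec:prelim} recalls standard facts on cube complexes, and Section~\ref{sec:displacement} contains the two geometric lemmas. The centraliser is computed in Section~\ref{sec:artin}. Theorems~\ref{thm:main} and~\ref{thm:3gen} are deduced in Sections~\ref{sec:main} and~\ref{sec:three}.

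\section{Preliminaries}\label{sec:prelim}

We consider only finite-dimensional CAT(0) cube complexes, and identify them and their halfspaces with their vertex sets; see \cite{Sag} for background. The distance $d(x,y)$ is the number of hyperplanes separating $x$ from $y$. The \emph{median} $\mu(x_1,x_2,x_3)$ is the vertex lying in every halfspace that contains at least two of the $x_i$. An automorphism $f$ has \emph{bounded displacement} on a set $Y$ if $\sup_{y\in Y}d(y,fy)<\infty$. This property passes to the powers of $f$.

\subsection{Axes and halfspaces}
An \emph{axis} of an automorphism is a bi-infinite combinatorial geodesic on which it acts as a nontrivial translation.

\begin{thm}[\cite{Hag}]\label{thm:haglund}
In the cubical subdivision of a $\mathrm{CAT}(0)$ cube complex $X$, every automorphism of $X$ fixes a vertex or has an axis.
\end{thm}

\begin{defn}
An automorphism $g$ \emph{skewers} a halfspace $h$, and also the hyperplane bounding $h$, if $g^ph\subsetneq h$ for some $p\geq 1$. Let $\h(g)$ be the set of halfspaces skewered by $g$. Let $d_g(x,y)$ be the number of hyperplanes that separate $x$ from $y$ and are \emph{not} skewered by $g$.
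\end{defn}

The set $\h(g)$ and the pseudometric $d_g$ are preserved by every automorphism commuting with $g$. They do not change when $g$ is replaced by a positive power. The next lemma is well known; compare \cite[Section~2]{Hae}.

\begin{lem}\label{lem:axis}
Suppose that $g$ has an axis, and let $x$ be any vertex.
\begin{enumerate}
\item If $h\in\h(g)$, then $g^nx\in h$ and $g^{-n}x\notin h$ for all large $n$.
\item $\h(g)$ is nonempty and consists of finitely many $\angled g$-orbits.
\item The orbit $\angled gx$ is $d_g$-bounded.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g^ph\subsetneq h$. The halfspaces $g^{pj}h$, $j\in\Z$, form a strictly decreasing chain, and only finitely many of them separate two given vertices. Hence each vertex lies in $g^{-pj}h$ and outside $g^{pj}h$ for large $j$. Applying this to $x,gx,\dots,g^{p-1}x$ gives (1). By (1), every $\angled g$-orbit in $\h(g)$ includes one of the finitely many halfspaces that contain $gx$ but not $x$.

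Now let $h$ be a halfspace containing the positive end of the axis but not the negative end. The halfspaces $g^jh$ are distinct and have the same property. By finite dimension, two of them have disjoint hyperplanes, so these two are nested, and $h\in\h(g)$. This completes (2), and shows that $d_g$ vanishes on the axis. Since $d_g$ is $g$-invariant, (3) follows from the triangle inequality.
\end{proof}

\subsection{Cocompact actions}
To handle finite index subgroups we use the usual induced action, as in \cite[Section~3]{HW}.

\begin{lem}\label{lem:induced}
Let $A$ be a virtually cocompactly cubulated group. Then $A$ acts properly on a product $X=X_1\times\dots\times X_r$ of $\mathrm{CAT}(0)$ cube complexes so that
\begin{enumerate}
\item a finite index subgroup $G\leq A$ acts factor by factor, properly and cocompactly on each $X_i$, and
\item every infinite order element of $A$ has an axis in $X$.
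\end{enumerate}
\end{lem}

\begin{proof}
Choose a normal finite index subgroup $G$ acting properly and cocompactly on a CAT(0) cube complex $X_0$. Let $X$ be the set of maps $\varphi\colon A\to X_0$ with $\varphi(gt)=g\varphi(t)$ for $g\in G$, $t\in A$, and let $f\in A$ act by $(f\varphi)(t)=\varphi(tf)$. Evaluation at coset representatives $t_1,\dots,t_r$ identifies $X$ with $X_0^r$. The action is cubical, and $g\in G$ acts on the $i$th factor as $t_igt_i^{-1}$. This gives (1) and properness. After subdividing, (2) follows from Theorem~\ref{thm:haglund}.
\end{proof}

Cocompactness enters through a classical pigeonhole argument; compare \cite{Rua} and \cite[Proposition~2.10]{FLS}.

\begin{lem}\label{lem:pigeon}
Let $G$ act properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex, and let $C$ be the centraliser in $G$ of a finite set $F\subseteq G$. If all elements of $F$ have bounded displacement on $Y$, then $Y$ meets only finitely many $C$-orbits.
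\end{lem}

\begin{proof}
There are finitely many $G$-orbits of vertices, so we can assume $Y\subseteq Gv$. For $gv\in Y$ and $f\in F$, the distances $d(v,g^{-1}fgv)=d(gv,fgv)$ are bounded. By properness, the tuple $(g^{-1}fg)_{f\in F}$ takes finitely many values. If $g$ and $g'$ give the same tuple, then $g'g^{-1}\in C$.
\end{proof}

\section{Sets of bounded displacement}\label{sec:displacement}

In this section $X$ is a CAT(0) cube complex with a base vertex $x$.

\begin{lem}\label{lem:shift}
Let $f$ and $g$ be commuting automorphisms of $X$, where $g$ has an axis. Then some positive power of $f$ has bounded displacement on every $d_g$-bounded set.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:axis}(2), after replacing $g$ by a power we have $gh\subsetneq h$ for all $h\in\h(g)$. Then $\h(g)$ is a finite union of decreasing chains $(g^jh_i)_{j\in\Z}$, which $f$ permutes. After replacing $f$ by a power, we have $fh_i=g^{p_i}h_i$ for some integers $p_i$.

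Let $y$ be a vertex. By Lemma~\ref{lem:axis}(1), the members of the $i$th chain containing $y$ are those with $j\leq j_0$, for some $j_0$. The members containing $fy$ are then those with $j\leq j_0+p_i$. So exactly $|p_i|$ members separate $y$ from $fy$. Since $f$ preserves $d_g$, we obtain
\[
d(y,fy)\leq\sum_i|p_i|+d_g(y,fy)\leq\sum_i|p_i|+d_g(x,fx)+2d_g(x,y).\qedhere
\]
\end{proof}

The second lemma produces an infinite set to which the first applies twice. For Theorem~\ref{thm:main} we only need the case $\K=\h(z)$.

\begin{lem}\label{lem:medians}
Let $a,b$ and $z=(ab)^m$, $m\geq1$, be automorphisms of $X$ that have axes, and suppose that $z$ commutes with $a$ and $b$. Let $\K\subseteq\h(z)$ be nonempty and $\angled{a,b}$-invariant. Then there are $s\in\{a,b\}$ and a set $Y=\{y_1,y_2,\dots\}\subseteq X$ such that
\begin{enumerate}
\item at least $n$ halfspaces of $\K$ contain $y_n$ but not $x$, and
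\item $Y$ is both $d_s$-bounded and $d_z$-bounded.
\end{enumerate}
If $a$ and $b$ are conjugate in $\angled{a,b}$, then either of them can serve as $s$.
\end{lem}

\begin{proof}
Let $\one_h$ be the indicator function of $h$. For $g\in\angled{a,b}$ consider the sum
\[
\rho(g)=\sum_{h\in\K}\big(\one_h(gx)-\one_h(x)\big),
\]
which has finitely many nonzero terms. Since $g^{-1}\K=\K$, we have
\[
\rho(gg')-\rho(g)=\sum_{h\in\K}\big(\one_{g^{-1}h}(g'x)-\one_{g^{-1}h}(x)\big)=\rho(g'),
\]
so $\rho$ is a homomorphism to $\Z$. By Lemma~\ref{lem:axis}(1), the $\angled z$-orbit of any $h\in\K$ contributes $\sum_{j\in\Z}\big(\one_h(z^{j+1}x)-\one_h(z^jx)\big)=1$ to $\rho(z)$. Thus $m(\rho(a)+\rho(b))=\rho(z)>0$, and we can choose $s\in\{a,b\}$ with $\rho(s)\geq1$. If $a$ and $b$ are conjugate, then $\rho(a)=\rho(b)$ and both choices work.

Since $\rho(s^n)\geq n$, there are $n$ halfspaces in $\K$ containing $s^nx$ but not $x$. By Lemma~\ref{lem:axis}(1), they all contain $z^jx$ for some $j=j(n)$. Hence they all contain
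\[
y_n=\mu(x,s^nx,z^jx),
\]
which proves (1). A hyperplane separating $x$ from $y_n$ separates $x$ from both $s^nx$ and $z^jx$. Therefore $d_s(x,y_n)\leq d_s(x,s^nx)$ and $d_z(x,y_n)\leq d_z(x,z^jx)$, and (2) follows from Lemma~\ref{lem:axis}(3).
\end{proof}

\section{Artin groups}\label{sec:artin}

\subsection{Background on Artin groups}
For a set $T$ of vertices of $\Gamma$, let $A_T$ be the subgroup of $A$ that it generates. Let $\lambda\colon A\to\Z$ be the homomorphism sending every vertex to $1$.

\begin{thm}\label{thm:artin}
Let $A$ be an Artin group.
\begin{enumerate}
\item \textup{\cite{Lek}} $A_T$ is the Artin group of the subgraph induced on $T$, and $A_T\cap A_U=A_{T\cap U}$.
\item \textup{\cite{CD1,CD2,Del}} Suppose that $A$ is $2$-dimensional and $n=2$, or that $W$ is finite and $\Gamma$ has $n$ vertices. Then there is a $K(A,1)$ of dimension at most $n$. In particular, $A$ is torsion-free and does not contain $\Z^{n+1}$.
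\item \textup{\cite{BS,Del}} If $W$ is finite, then any two positive words that are equal in $A$ are related by a sequence of moves, each replacing one side of a defining relation by the other.
\end{enumerate}
\end{thm}

\subsection{Two-generator Artin groups}
For an edge $(a,b)$, let $\Delta\in A_{ab}$ be the common value of the two sides of its relation, and put
\[
z_{ab}=\Delta^2=(ab)^{m_{ab}}=(ba)^{m_{ab}}.
\]
Conjugation by $\Delta$ fixes $a$ and $b$ if $m_{ab}$ is even, and exchanges them if $m_{ab}$ is odd. In both cases $z_{ab}$ is central in $A_{ab}$.

\begin{lem}\label{lem:dihedral}
Let $(a,b)$ be an edge of $\Gamma$.
\begin{enumerate}
\item If $m_{ab}\geq3$ and $p,q\neq0$, then $a^p$ and $b^q$ do not commute.
\item The elements $b$ and $z_{ab}$ generate a copy of $\Z^2$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we can assume $p,q>0$. No move applies to the word $a^pb^q$, so $a^pb^q\neq b^qa^p$ by Theorem~\ref{thm:artin}(1) and (3). Part (2) is clear if $m_{ab}=2$. Otherwise, if $b^p=z_{ab}^q$, then $b^p$ commutes with $a$, so $p=0$. Applying $\lambda$ gives $q=0$.
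\end{proof}

\subsection{Centraliser lemma}

\begin{lem}\label{lem:centraliser}
Let $A$ be $2$-dimensional, and let $(a,b)$ and $(b,c)$ be distinct edges with $m_{ab}\geq3$. For every $N\geq1$, the set $\{a^N,b^N,z_{ab}^N,z_{bc}^N\}$ has trivial centraliser in $A$.
\end{lem}

\begin{proof}
Let $u$ lie in the centraliser. It commutes with $\angled{b^N,z_{ab}^N}\cong\Z^2$, and $A$ contains no $\Z^3$. So a positive power of $u$ lies in $\angled{b^N,z_{ab}^N}\leq A_{ab}$. Likewise, a positive power of $u$ lies in $A_{bc}$. Hence $u^k\in A_{ab}\cap A_{bc}=\angled b$ for some $k\geq1$. As $u^k$ commutes with $a^N$, Lemma~\ref{lem:dihedral}(1) gives $u^k=1$. Since $A$ is torsion-free, $u=1$.
\end{proof}

\section{The main theorem}\label{sec:main}

Since (i) trivially implies (ii), Theorem~\ref{thm:main} follows from the two theorems below.

\subsection{Implication (iii)$\Rightarrow$(i)}
We describe the complexes of \cite{HJP}, where the one for an odd edge is attributed to Wise, as mapping tori. The mapping torus of an automorphism of a finite graph $\Theta$ is a compact square complex covered by $\Theta\times\R$, so it is nonpositively curved.

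\begin{thm}\label{thm:constr}
An Artin group whose defining graph satisfies (iii) is the fundamental group of a compact nonpositively curved cube complex.
\end{thm}

\begin{proof}
Taking wedges, we can assume that $\Gamma$ is connected. For a single vertex we take a circle.

Suppose that $\Gamma$ is a single edge with label $m$. Let $\Theta$ consist of edges $t_i$, $i\in\Z/m$, from a vertex $v$ to a vertex $v'$. Consider the automorphism exchanging $v$ and $v'$ and sending $t_i$ to $t_{i+1}^{-1}$. Its mapping torus has two more edges, $a$ from $v$ to $v'$ and $b$ from $v'$ to $v$, and its squares read $t_{i+1}=b^{-1}t_i^{-1}a$. Collapse $t_0$. The first $m-1$ squares express $t_i$ as $(\cdots ab)^{-1}(\cdots ba)$, with both alternating words of length $i$. The last square then gives the Artin relation.

Suppose now that $\Gamma$ has at least two edges, and let $\Gamma'$ be the subgraph induced on the vertices of valence at least two. All labels in $\Gamma'$ equal $2$. Its Artin group is the fundamental group of the Salvetti complex, which has one vertex, a torus for each clique of $\Gamma'$, and a flag link.

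The rest of $\Gamma$ consists of leaves $(s,t)$ with $s\in\Gamma'$ and $m_{st}=2k$. In terms of $s$ and $w=st$, the relation of such a leaf is $sw^k=w^ks$. Thus $A_{st}$ is the fundamental group of the mapping torus of a cyclic permutation of the petals of a $k$-petal rose, with $s$ represented by a petal. For each leaf, glue this petal to the $s$-circle of the Salvetti complex. By van Kampen's theorem, the resulting one-vertex complex has fundamental group $A$. Its link is built by gluing flag complexes along pairs of vertices that are nonadjacent on both sides, so it is flag.
\end{proof}

\subsection{Implication (ii)$\Rightarrow$(iii)}

\begin{thm}\label{thm:2dim}
The defining graph of a virtually cocompactly cubulated $2$-dimensional Artin group satisfies (iii).
\end{thm}

\begin{proof}
Otherwise, some component with at least two edges contains an edge $(a,b)$ with $m_{ab}\geq3$ that is interior or has an odd label. Put $z=z_{ab}$, and take $X=X_1\times\dots\times X_r$ and $G$ from Lemma~\ref{lem:induced}. The elements $a,b,z$ have infinite order, so they have axes in $X$.

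Lemma~\ref{lem:medians} with $\K=\h(z)$ gives $s\in\{a,b\}$ and an infinite set $Y\subseteq X$ that is $d_s$-bounded and $d_z$-bounded. We can assume that $s$ has a neighbour $c\notin\{a,b\}$. This is automatic if the edge is interior, and if $m_{ab}$ is odd, then $a$ and $b$ are conjugate in $A_{ab}$, so the choice of $s$ is ours. After renaming, $s=b$.

The elements $a$ and $z$ commute with $z$, while $b$ and $z_{bc}$ commute with $b$. By Lemma~\ref{lem:shift}, there is $N\geq1$ such that all elements of
\[
F=\{a^N,b^N,z^N,z_{bc}^N\}
\]
have bounded displacement on $Y$. Passing to a multiple of $N$, we can assume $F\subseteq G$. Then these elements also have bounded displacement on the projection $Y_i$ of $Y$ to $X_i$. The centraliser of $F$ is trivial by Lemma~\ref{lem:centraliser}, so each $Y_i$ is finite by Lemma~\ref{lem:pigeon}. Hence $Y$ is finite, a contradiction.
\end{proof}

\section{3-generator Artin groups}\label{sec:three}

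A three-generator Artin group that is not $2$-dimensional has finite $W$. Then either two labels equal $2$, or we can name the vertices so that
\begin{equation}\label{eq:labels}
m_{ab}=3,\qquad m_{bc}=2,\qquad m_{ac}\in\{3,4,5\}.
\end{equation}
In the latter case the square $\zeta$ of the Garside element is central in $A$, and is a positive word in which all three generators occur \cite{BS,Del}. We will run the same argument as before, after discarding the hyperplanes skewered by $\zeta$.

\begin{lem}\label{lem:spherical}
Assume \eqref{eq:labels}, let $N\geq1$, and let $C$ be the centraliser of $\{a^N,b^N,c^N\}$ in $A$. Then $\angled\zeta$ has finite index in $C$, and no nontrivial power of $z_{ab}$ lies in $C$.
\end{lem}

\begin{proof}
We first claim that $b^pc^q$ commutes with $a^N$ only if $p=q=0$. Indeed, in that situation $c^qa^Nc^{-q}=b^{-p}a^Nb^p$. This element lies in $A_{ac}\cap A_{ab}=\angled a$, and applying $\lambda$ shows that it equals $a^N$. The claim now follows from Lemma~\ref{lem:dihedral}(1).

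By the claim, $\angled{b^N,c^N,\zeta}\cong\Z^3$. Since $A$ contains no $\Z^4$, each $u\in C$ has a positive power of the form $b^pc^q\zeta^l$, and by the claim $p=q=0$. As $A$ is torsion-free and $\lambda(\zeta)>0$, it follows that $\lambda$ is injective on $C$. So $C$ is cyclic, and $\angled\zeta$ has finite index in it.

If a nontrivial power of $z_{ab}$ were in $C$, we would have $z_{ab}^k=\zeta^l$ with $k,l>0$. This contradicts Theorem~\ref{thm:artin}(3), since moves do not change the set of letters occurring in a word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3gen}]
If $\Gamma$ satisfies (iii), then $A$ is cocompactly cubulated by Theorem~\ref{thm:constr}. The same holds if two labels equal $2$, since then $A$ is the product of $\Z$ and a two-generator Artin group. In view of Theorem~\ref{thm:2dim}, it remains to show that $A$ is not virtually cocompactly cubulated when \eqref{eq:labels} holds.

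Suppose that it is. Take $X$ and $G$ from Lemma~\ref{lem:induced}, fix $x\in X$, and put $z=z_{ab}$. Let $\K$ consist of the halfspaces in $\h(z)$ whose hyperplanes are not skewered by $\zeta$. This set is $A_{ab}$-invariant.

We claim that $\K$ is nonempty. Otherwise $d_\zeta\leq d_z$, so $\angled zx$ is $d_\zeta$-bounded by Lemma~\ref{lem:axis}(3). By Lemma~\ref{lem:shift} with $g=\zeta$, some $c^N$ with $N\geq1$ has bounded displacement on $\angled zx$. By properness, two of the elements $z^{-n}c^Nz^n$ coincide. Then a nontrivial power of $z$ commutes with $a$, $b$ and $c^N$, contrary to Lemma~\ref{lem:spherical}.

Since $m_{ab}$ is odd, we can apply Lemma~\ref{lem:medians} with $s=b$. The resulting set $Y$ is $d_b$-bounded and $d_z$-bounded, and $d_\zeta(x,y_n)\geq n$. The element $a$ commutes with $z$, while $b$ and $c$ commute with $b$. So Lemma~\ref{lem:shift} gives $N\geq1$ such that $a^N,b^N,c^N$ have bounded displacement on $Y$, and we can assume that these elements and $\zeta^N$ lie in $G$. By Lemmas~\ref{lem:pigeon} and~\ref{lem:spherical}, the projection $Y_i$ of $Y$ to $X_i$ meets only finitely many $\angled{\zeta^N}$-orbits.

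The pseudometric $d_\zeta=d_{\zeta^N}$ is the sum of the analogous pseudometrics on the factors $X_i$. By Lemma~\ref{lem:axis}(3), the orbits of $\angled{\zeta^N}$ are bounded for the sum, hence for each summand. Thus each $Y_i$ is bounded for the $i$th summand, and $Y$ is $d_\zeta$-bounded. This contradicts $d_\zeta(x,y_n)\geq n$.
\end{proof}

\end{document}
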